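# A short proof of Berger's AbC principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger proved that every property realizable by an Anosov–Katok scheme on the annulus, the disk or the sphere is satisfied by a real-analytic symplectomorphism. We give a short proof of the full theorem. It keeps the standard analytic structure throughout and treats the three surfaces at once. The deformation of complex structures, the Newlander–Nirenberg theorem and the uniqueness theorem for analytic symplectic structures are replaced by Laurent series and one application of the contraction principle.

## 1. Introduction

### The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$, $\mathbb A=\mathbb T\times[-1,1]$ and $\check{\mathbb A}=\mathbb T\times(-1,1)$. Let $\mathbb M$ be $\mathbb A$, the closed unit disk $\mathbb D$, or the unit sphere $\mathbb S$. The maps
$$(\theta,y)\mapsto \sqrt{(1+y)/2}\;e^{2\pi i\theta}\in\mathbb D,\qquad (\theta,y)\mapsto\big(\sqrt{1-y^2}\,e^{2\pi i\theta},\,y\big)\in\mathbb S$$
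identify $\check{\mathbb A}$ with a dense open set $\check{\mathbb M}\subset\mathbb M$ and preserve normalized area. The rotations $\mathrm{Rot}_\alpha(\theta,y)=(\theta+\alpha,y)$ act on $\mathbb M$. We call their common fixed points the *poles*.

For $0\le r\le\infty$, let $\mathrm{Symp}^r$ denote the group of $C^r$ diffeomorphisms (homeomorphisms if $r=0$) that preserve area and orientation. The group $\mathrm{Symp}^r(\check{\mathbb M})$ carries the topology of locally uniform convergence of the derivatives of integer order at most $r$.

The following definitions are Berger's [B2]. They formalize the approximation by conjugacy (AbC) method of Anosov and Katok [AK].

A **$C^r$-AbC scheme** assigns to each $(h,\alpha)\in\mathrm{Symp}^r(\mathbb M)\times\mathbb Q/\mathbb Z$ an open set $U(h,\alpha)\subset\mathrm{Symp}^r(\check{\mathbb M})$ and a number $\nu(h,\alpha)>0$, subject to two conditions.

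**(a)** $U(h,\alpha)$ contains the restriction of some $\hat h\in\mathrm{Symp}^r(\mathbb M)$ with $\hat h^{-1}\mathrm{Rot}_\alpha\hat h=h^{-1}\mathrm{Rot}_\alpha h$.

**(b)** Suppose that $h_0=\mathrm{id}$, $\alpha_0=0$ and, for all $n\ge0$,
$$h_{n+1}^{-1}\mathrm{Rot}_{\alpha_n}h_{n+1}=h_n^{-1}\mathrm{Rot}_{\alpha_n}h_n,\qquad h_{n+1}|_{\check{\mathbb M}}\in U(h_n,\alpha_n),\qquad 0<|\alpha_{n+1}-\alpha_n|<\nu(h_{n+1},\alpha_n).\tag{1}$$
Then $h_n^{-1}\mathrm{Rot}_{\alpha_n}h_n$ converges in $\mathrm{Symp}^r(\mathbb M)$. The limit is said to be *constructed from the scheme*.

A property is an **AbC realizable $C^r$-property** if it is invariant under conjugacy in $\mathrm{Symp}^r(\mathbb M)$ and there is a $C^r$-AbC scheme all of whose constructed maps satisfy it.

**Theorem 1 (AbC principle, [B2, Theorem D]).** *For every $0\le r\le\infty$, every AbC realizable $C^r$-property is satisfied by a real-analytic symplectomorphism of $\mathbb M$.*

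### Previous work

Berger's proof has three layers.

1. It starts from the approximation theorem of [B1] for entire automorphisms of the complex cylinder. That theorem rests on work of Berger and Turaev [BT] and on Runge's theorem.
2. The automorphisms are cut off to give almost holomorphic maps. These define a convergent sequence of complex structures, whose limit is integrated by the Newlander–Nirenberg theorem. The sphere and the disk need a second version of this construction.
3. The standard analytic structure is recovered from the uniqueness theorem of Kutzschebauch and Loose [KL]. For $\mathbb A$ and $\mathbb D$, an equivariant version is applied to the doubled surface.

Delaporte applied the principle to ergodicity and emergence [D1]. He then generalized it, by adapting the same proof, to obtain minimal ergodicity [D2]. Berger's work is the subject of Florio's Bourbaki lecture [Fl]. I know of no proof that follows another route.

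### What is new

Our proof invokes none of the theorems in items 1–3. Put $s=1-y^2$ and, for $R>1$,
$$W_R=\big\{(\theta,y)\in\mathbb C/\mathbb Z\times\mathbb C:\ |s|\,e^{4\pi|\operatorname{Im}\theta|}<R\big\}\supset\mathbb A .$$
On $W_R$ the coordinate $y$ is bounded, but $\operatorname{Im}\theta$ is unbounded near $y=\pm1$. The reason for this shape is that boundedness on $W_R$ forces analyticity at the poles.

Throughout, $q$ is a positive **even** integer. Call a function $\varphi$ *symmetric* if $\varphi(\theta+1/q,y)=\varphi(\theta,y)$ and $\varphi(\bar\theta,\bar y)=\overline{\varphi(\theta,y)}$. Let $\mathcal O_q(W)$ be the real Banach space of bounded symmetric holomorphic functions on $W$, with the sup norm. For a pair of functions $c=(a,b)$, put $\|c\|=\max(\|a\|,\|b\|)$ and
$$\Phi_c(\theta,y)=(\theta+a,\;y+sb).$$
We use two classes of maps.

- $\mathcal S_q(R)$ is the set of symplectomorphisms of $\mathbb A$ of the form $\Phi_c|_{\mathbb A}$ with $c\in\mathcal O_q(W_R)^2$. Note that $\mathcal S_q(R)\subset\mathcal S_2(R)$.
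- $\mathcal H_q$ is the group of endpoints of smooth area-preserving isotopies that start at the identity, commute with $\mathrm{Rot}_{1/q}$, and are supported in a compact subset of $\check{\mathbb A}$. We also use this notation for $q=1$.

The new ingredient is the following density statement.

**Theorem 2.** *For every even $q$ and every $R>1$, each element of $\mathcal H_q$ is a limit in $C^\infty(\mathbb A)$ of elements of $\mathcal S_q(R)$.*

The approximations in [B2, D2] are only almost holomorphic, and they are uncontrolled on two thin bands of the real surface. Ours are holomorphic and converge on the whole closed annulus. With Theorem 2, the ordinary Anosov–Katok induction proves Theorem 1. It also gives analytic examples $\Phi_c$ with $c$ arbitrarily small on an arbitrarily large $W_R$.

The idea of using entire twists that are nearly the identity near $y=\pm1$ is Berger's [B1]. Generating maps from shears by product formulas goes back to [AL, BT]. The gluing in §4 is an elementary relative of the splitting lemmas of Cartan and Forstnerič [Fo], and the area correction is Moser's [Mo]. We prove what we need of each.

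Besides textbook analysis, we quote three facts about real surfaces. They are used only in Lemma 6, and none concerns analyticity.

- **(F1)** An orientation-preserving diffeomorphism of $\check{\mathbb A}$ that fixes both ends is smoothly isotopic to the identity. This is classical; see [FM, Chapters 1–2].
- **(F2)** For an integer $r\ge1$, a $C^r$ symplectomorphism of a surface without boundary is a $C^r_{\rm loc}$ limit of smooth symplectomorphisms [Z].
- **(F3)** An area-preserving homeomorphism of a closed surface is a uniform limit of smooth area-preserving diffeomorphisms ([O, Theorem I′], [S]; see also [Mü]).

Facts (F2) and (F3) are needed only when $r<\infty$. Berger uses the same smoothing results for that case.

## 2. The maps $\Phi_c$

Direct computation gives
$$s\circ\Phi_c=m\,s,\qquad\text{where } m=1-2yb-sb^2,\tag{2}$$
$$\Phi_{c'}\circ\Phi_c=\Phi_{c''},\qquad\text{where } c''=c+\big(a'\circ\Phi_c,\ m\cdot b'\circ\Phi_c\big),\tag{3}$$
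$$\det D\Phi_c=(1+a_\theta)(1-2yb+sb_y)-(sa_y)\,b_\theta .\tag{4}$$

By (2), $\Phi_c$ multiplies $|s|e^{4\pi|\operatorname{Im}\theta|}$ by at most $|m|e^{4\pi|a|}$. This has two consequences. First, if $c$ is bounded on $W_R$, then $\Phi_c(W_R)$ lies in some $W_{R''}$. Second, for $1<R<R'$ there is $\delta=\delta(R,R')>0$ such that
$$(\theta+a,\,y+sb)\in W_{R'}\quad\text{for all }(\theta,y)\in W_R\text{ and all }a,b\in\mathbb C\text{ with }|a|,|b|\le\delta.\tag{5}$$

We also use the following remark. If $c\in\mathcal O_q(W_R)^2$ and $\Phi_c|_{\mathbb A}$ is sufficiently $C^1$-close to a given diffeomorphism of $\mathbb A$, then it is itself a diffeomorphism of $\mathbb A$. Indeed, it is an embedding into $\mathbb T\times\mathbb R$ that preserves each boundary circle.

**Lemma 3.** *Let $1<R<R'$.*

1. *If $\varphi\in\mathcal O_q(W_{R'})$, then $\varphi_\theta$ and $s\varphi_y$ belong to $\mathcal O_q(W_R)$, with norms at most $\|\varphi\|/\delta$.*
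2. *Let $A_t,B_t\in\mathcal O_q(W_{R'})$ depend continuously on $t\in[0,1]$ and have norms at most $\varepsilon$. If $\varepsilon$ is small, the time-one map of $A_t\partial_\theta+sB_t\partial_y$ is defined on $W_R$. It equals $\Phi_c$ with $c\in\mathcal O_q(W_R)^2$ and $\|c\|=O(\varepsilon)$.*
3. *Every element of $\mathcal S_2(R)$ induces a real-analytic symplectomorphism of $\mathbb M$.*

*Proof.* 1. By (5), we may apply Cauchy's estimate at the origin to $(a,b)\mapsto\varphi(\theta+a,y+sb)$.

2. Seek the trajectory of $(\theta,y)\in W_R$ in the form $(\theta+a(t),y+sb(t))$ with $a(0)=b(0)=0$. By (2), it suffices to solve
$$\dot a=A_t(\theta+a,y+sb),\qquad \dot b=(1-2yb-sb^2)\,B_t(\theta+a,y+sb).$$
While $|a|,|b|\le\delta$, the right sides are defined and uniformly $O(\varepsilon)$. So for small $\varepsilon$ the solution exists up to time 1 and is $O(\varepsilon)$. It is holomorphic in $(\theta,y)$, and it is symmetric by uniqueness.

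3. Only the poles need attention. Near a pole $y=\pm1$, the function $\zeta=\sqrt s\,e^{2\pi i\theta}$ is an analytic chart of $\mathbb M$. For small nonzero $\zeta,\xi\in\mathbb C$, set
$$e^{4\pi i\theta}=\zeta/\xi,\qquad y=\pm\sqrt{1-\zeta\xi}.$$
This determines $\theta$ modulo $\frac12$, and $|s|e^{4\pi|\operatorname{Im}\theta|}=\max(|\zeta|,|\xi|)^2<R$. So $a$ and $b$ become bounded holomorphic functions of $(\zeta,\xi)$ off the axes. By Riemann's extension theorem they extend across the axes. Taking $\xi=\bar\zeta$, we see that $a$, $b$ and $m$ are real-analytic at the pole.

The function $m$ is positive on $\check{\mathbb A}$ by (2). On $\partial\mathbb A$ it equals $\partial_y(y+sb)$, which is positive because $\Phi_c$ is a diffeomorphism of $\mathbb A$ preserving each boundary circle. Hence $m$ has a positive lower bound on $\mathbb A$, and in the chart $\Phi_c$ is the analytic map
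$$\zeta\mapsto\zeta\,e^{2\pi ia}\sqrt m.\tag{6}$$
The induced map of $\mathbb M$ is thus an analytic bijection. It preserves the area form by continuity, so its inverse is analytic too. ∎

## 3. Approximation by entire maps

Put $d(y)=\min(|y-1|,|y+1|)$. In this section and the next, fix $k\in\mathcal H_q$, given by an isotopy supported in $\mathbb T\times[-\kappa,\kappa]$ with $0<\kappa<1$. Extend $k$ by the identity to $\mathbb T\times\mathbb R$, and put $\eta=(1-\kappa)/9$.

**Lemma 4.** *Let $\rho>0$ and $E=\{|\operatorname{Im}\theta|<\rho,\ d(y)<3\eta\}$. There are symmetric holomorphic maps $\gamma_n:\mathbb C/\mathbb Z\times\mathbb C\to\mathbb C^2$ such that, with $G_n=\mathrm{id}+\gamma_n$,*
$$\det DG_n=1,\qquad G_n\to k\ \text{ in }C^\infty_{\rm loc}(\mathbb T\times\mathbb R),\qquad \gamma_n\to0\ \text{ locally uniformly on }E.$$

*Proof.* Let $\mathcal G$ be the set of smooth maps of $\mathbb T\times\mathbb R$ that can be approximated in this way, with $q$ and $E$ fixed. It is closed under composition. By a diagonal argument, it is closed under $C^\infty_{\rm loc}$ limits. We must show that $k\in\mathcal G$. Write $X_K=K_y\partial_\theta-K_\theta\partial_y$.

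*Tilted twists belong to $\mathcal G$.* Let $\tau$ be a smooth real function supported in $[-\kappa,\kappa]$, and let $p$ be a primitive of $\tau$. Let $v$ be a real $1/q$-periodic trigonometric polynomial with $|v|<\eta$ on $\{|\operatorname{Im}\theta|<\rho\}$. Put $w=y+v(\theta)$. The time-$t$ map of $X_{p(w)}$ is
$$(\theta,y)\mapsto\big(\theta+t\tau(w),\ \ y+v(\theta)-v(\theta+t\tau(w))\big).$$
In this formula, replace $\tau$ by the entire function
$$\tau_n(w)=\sqrt{n/\pi}\int e^{-n(w-x)^2}\tau(x)\,dx .$$
The resulting maps are entire and have symmetric displacement. They have Jacobian 1, being twists in the coordinates $(\theta,w)$. On $\mathbb R$ we have $\tau_n\to\tau$ with all derivatives. On $E$ we have $d(w)<4\eta$, so for $|x|\le\kappa$,
$$\operatorname{Re}\,(w-x)^2\ge(5\eta)^2-(4\eta)^2>0 .$$
Hence $\tau_n(w)\to0$ uniformly on $E$, and the time-$t$ map belongs to $\mathcal G$.

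*Tilted twists generate.* Let $\mathcal L$ be the set of smooth vector fields $X$ supported in $\mathbb A$ whose flow $\phi^t_X$ lies in $\mathcal G$ for all real $t$. It is closed under scalar multiplication and $C^\infty$ limits. It is closed under addition by the product formula
$$\phi^t_{X+Y}=\lim_{N\to\infty}\big(\phi_X^{t/N}\circ\phi_Y^{t/N}\big)^N .$$
This formula and (7) below hold in $C^\infty$: apply the usual uniform convergence to the variational equations of each order.

Now let $v$ be any real $1/q$-periodic trigonometric polynomial. By the first step, $\mathcal L$ contains the Hamiltonian fields of $p(y)$ and of $p(y+\varepsilon v(\theta))$ for small $\varepsilon$. So it contains the Hamiltonian field of
$$\lim_{\varepsilon\to0}\frac{p(y+\varepsilon v(\theta))-p(y)}{\varepsilon}=\tau(y)v(\theta).$$

The isotopy defining $k$ is generated by divergence-free fields. Integrating their $\theta$-components in $y$ from $-1$, we write them as $X_{K_t}$. Here $K_t$ is $1/q$-periodic and is constant on each of $\{y\le-\kappa\}$ and $\{y\ge\kappa\}$.

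The Fourier series of $K_t$ in $\theta$ converges in $C^\infty$. Its mean term has the form $p(y)$, and the other terms have the form $\tau(y)v(\theta)$. Hence $X_{K_t}\in\mathcal L$ for each $t$, and
$$k=\lim_{N\to\infty}\ \phi^{1/N}_{X_{K_{(N-1)/N}}}\circ\dots\circ\phi^{1/N}_{X_{K_{1/N}}}\circ\phi^{1/N}_{X_{K_0}}\ \in\ \mathcal G.\tag{7}$$
This proves the lemma. ∎

## 4. Proof of Theorem 2

The maps $G_n$ need not preserve $\mathbb A$, and they need not be regular at the poles. We repair both defects by a small change of variable in the source.

Put $R'=R+2$ and cover $W_{R'}$ by
$$W^{\rm out}=W_{R'}\cap\{d(y)>\eta\},\qquad W^{\rm in}=W_{R'}\cap\{d(y)<2\eta\}.$$
Let $W^\circ=W^{\rm out}\cap W^{\rm in}$. On $W^{\rm out}$ we have $|s|\ge\eta$, so $W^{\rm out}$ is relatively compact in $\mathbb C/\mathbb Z\times\mathbb C$. On $W^{\rm in}$ we have $|s|<1$.

**Lemma 5.** *There are bounded linear operators $P:\mathcal O_q(W^\circ)\to\mathcal O_q(W^{\rm out})$ and $Q:\mathcal O_q(W^\circ)\to\mathcal O_q(W^{\rm in})$ such that $\varphi=P\varphi+Q\varphi$ on $W^\circ$.*

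*Proof.* Suppose a holomorphic function is bounded by 1 on an annulus $r_1<|z|<r_2$ with $r_2\ge2r_1$. Then the regular and principal parts of its Laurent series are bounded by 5 on $|z|<r_2$ and on $|z|>r_1$ respectively. Indeed, Cauchy's estimates bound the first on $|z|\le\sqrt{r_1r_2}$, and the second on $|z|\ge\sqrt{r_1r_2}$, by $\sum_{l\ge0}2^{-l/2}<4$. The remaining bounds follow by subtraction. Both parts depend holomorphically on parameters.

We use this first in the variable $z=e^{4\pi i\theta}$. For $y$ in $\Lambda=\{\eta<d(y)<2\eta\}$, the slice of $W^\circ$ is the annulus $|s|/R'<|z|<R'/|s|$. Hence
$$\varphi=\varphi^+(sz,y)+\varphi^-(s/z,y),$$
where $\varphi^\pm(w,y)$ are holomorphic on $\{|w|<R'\}\times\Lambda$ and bounded by $5\|\varphi\|$.

Next we use it in the variable $y$. The set $\Lambda$ consists of two annuli, centered at $1$ and $-1$. Let $\Pi\varphi^\pm$ be the sum of the principal parts of $\varphi^\pm(w,\cdot)$ on these two annuli. Then $\Pi\varphi^\pm$ is holomorphic for $d(y)>\eta$, and $\varphi^\pm-\Pi\varphi^\pm$ extends holomorphically to $d(y)<2\eta$. Both are bounded by $50\|\varphi\|$.

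Since $W_{R'}=\{|sz|<R',\ |s/z|<R'\}$, we may set
$$P\varphi=(\Pi\varphi^+)(sz,y)+(\Pi\varphi^-)(s/z,y).$$
Define $Q\varphi$ in the same way from $\varphi^\pm-\Pi\varphi^\pm$. On the coefficient $\varphi_l(y)$ of $z^l$, the operator $P$ acts by $\varphi_l\mapsto s^{|l|}\,\Pi(s^{-|l|}\varphi_l)$. So $P$ preserves symmetry, and hence so does $Q$. ∎

### Step 1: gluing

Choose $\rho$ so large that $E$ contains the compact set $\overline{W^\circ}$. Take $G_n=\mathrm{id}+(\gamma_n^1,\gamma_n^2)$ from Lemma 4. For $c\in\mathcal O_q(W^{\rm out})^2$ we have
$$G_n\circ\Phi_c=\Phi_{c+\Gamma_n(c)},\qquad\text{where }\ \Gamma_n(c)=\big(\gamma_n^1\circ\Phi_c,\ s^{-1}\cdot\gamma^2_n\circ\Phi_c\big).$$
Here $\Gamma_n(c)\in\mathcal O_q(W^{\rm out})^2$, because $\gamma_n$ is entire and $W^{\rm out}$ is relatively compact. Let $\Gamma_n^\circ(c)$ be its restriction to $W^\circ$.

Fix $\varepsilon>0$ so small that the points $(\theta+a,y+sb)$, for $(\theta,y)\in W^\circ$ and $|a|,|b|\le\varepsilon$, lie in a compact subset of $E$. On that compact set, $\gamma_n$ and $D\gamma_n$ tend to 0. So on the ball $\|c\|\le\varepsilon$, both the supremum and the Lipschitz constant of $\Gamma_n^\circ$ tend to 0.

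For large $n$, the map $c\mapsto-P\,\Gamma^\circ_n(c)$ is therefore a contraction of this ball. Let $c_n$ be its fixed point, and put $c_n'=Q\,\Gamma^\circ_n(c_n)$. Then $\|c_n\|\to0$ and $\|c_n'\|\to0$. On $W^\circ$,
$$c_n+\Gamma_n(c_n)=\Gamma_n^\circ(c_n)-P\,\Gamma_n^\circ(c_n)=c_n'.$$
Thus the formula
$$H_n=\begin{cases}G_n\circ\Phi_{c_n}&\text{on }W^{\rm out},\\ \Phi_{c_n'}&\text{on }W^{\rm in}\end{cases}$$
defines a single map, of the form $\Phi_c$ with $c\in\mathcal O_q(W_{R'})^2$.

Since $k$ is the identity on $\mathbb A\cap W^{\rm in}$, we have $H_n\to k$ in $C^\infty(\mathbb A)$. In particular, $H_n$ is a diffeomorphism of $\mathbb A$ for large $n$.

Although $H_n$ may be huge on $W_{R'}$, its Jacobian is close to 1. Indeed, $\det DH_n$ equals $\det D\Phi_{c_n}$ on $W^{\rm out}$ and $\det D\Phi_{c_n'}$ on $W^{\rm in}$. For a fixed small $\delta$ and every $(\theta,y)\in W_{R+1}$, the set $\{(\theta+a,y+sb):|a|,|b|\le\delta\}$ lies entirely in $W^{\rm out}$ or entirely in $W^{\rm in}$. So the Cauchy estimate of Lemma 3(1) applies to $c_n$ or to $c_n'$, and (4) gives
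$$j_n:=\det DH_n-1\longrightarrow0\quad\text{in }\mathcal O_q(W_{R+1}).\tag{8}$$

### Step 2: correcting the area

We use Moser's trick in explicit form. For an orientation-preserving diffeomorphism $H$ of $\mathbb A$, put $j=\det DH-1$ and
$$Z=\Big(\int_0^1u\,j(\theta+u,y)\,du\Big)\partial_\theta+Y(y)\,\partial_y,\qquad Y(y)=\int_{-1}^y\!\int_0^1j(u,y')\,du\,dy'.\tag{9}$$
Integration by parts gives $\operatorname{div}Z=j$. Also $Y(\pm1)=0$, because $H(\mathbb A)=\mathbb A$. So the field $-Z/(1+tj)$ has a flow $\psi_t$ on $\mathbb A$ for $t\in[0,1]$. With $\omega=d\theta\wedge dy$,
$$\tfrac{d}{dt}\,\psi_t^*\big((1+tj)\,\omega\big)=\psi_t^*\big((j-\operatorname{div}Z)\,\omega\big)=0 .$$
Hence $H\circ\Psi_H$ is a symplectomorphism of $\mathbb A$, where $\Psi_H=\psi_1$.

Apply this to $H=H_n$. The bounded domain $\{y:|s|<R+1\}$ is star-shaped about 0. So $Y$ is holomorphic there, and $Y=O(\|j_n\|)$. Since $Y(\pm1)=0$, the quotient $Y/s$ is holomorphic too, and it is $O(\|j_n\|)$ by the maximum principle.

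By (8), the field $-Z/(1+tj_n)$ therefore has the form $A_t\partial_\theta+sB_t\partial_y$, where $A_t,B_t\to0$ in $\mathcal O_q(W_{R+1})$ uniformly in $t$. By Lemma 3(2), $\Psi_{H_n}=\Phi_{e_n}$ with $e_n\to0$ in $\mathcal O_q(W_R)^2$. By (3) and (5), $H_n\circ\Psi_{H_n}\in\mathcal S_q(R)$ for large $n$. These maps converge to $k$ in $C^\infty(\mathbb A)$. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

We need one routine lemma about real maps.

**Lemma 6.** *Let $q\ge4$. Every $k\in\mathrm{Symp}^r(\check{\mathbb A})$ that commutes with $\mathrm{Rot}_{1/q}$ is a limit in $\mathrm{Symp}^r(\check{\mathbb A})$ of elements of $\mathcal H_q$.*

*Proof.* We may assume that $r$ is an integer or $\infty$. The degree of $k$ in $\theta$ is $\pm1$, and by the commutation it is congruent to 1 modulo $q$. So it equals 1. As $k$ preserves orientation, it fixes both ends.

Under the covering $(\theta,y)\mapsto(q\theta,y)$, the map $k$ descends to $\bar k\in\mathrm{Symp}^r(\check{\mathbb A})$. It suffices to approximate $\bar k$ by elements of $\mathcal H_1$. Indeed, these lift to elements of $\mathcal H_q$ that approximate $k$ up to rotations $\mathrm{Rot}_{l/q}$. On any compact subset of $\check{\mathbb A}$, such a rotation agrees with a twist $(\theta+\tau(y),y)$ in $\mathcal H_q$.

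We may assume that $\bar k$ is smooth. For $1\le r<\infty$ this is (F2). For $r=0$, extend $\bar k$ to the sphere and apply (F3). Then compose the approximants with small Hamiltonian maps so that they fix both poles.

Let $C\subset\check{\mathbb A}$ be a compact annulus $\mathbb T\times[-\kappa,\kappa]$. We show that $\bar k$ agrees on $C$ with an element of $\mathcal H_1$. Take an isotopy from the identity to $\bar k$, given by (F1), and cut off its vector field away from the track of $C$. This gives a compactly supported isotopy $(k_u)_{u\in[0,1]}$ with $k_0=\mathrm{id}$ and $k_1=\bar k$ on $C$. Then $k_u\circ\Psi_{k_u}$ is a smooth area-preserving isotopy starting at the identity.

The field $Z$ in (9) vanishes on a circle $\mathbb T\times\{y\}$ whenever $j=0$ on that circle and $H$ preserves the total area below it. For $H=k_u$, this holds near $\partial\mathbb A$. For $H=k_1$, it also holds throughout $C$, because $\bar k$ preserves area and both ends. So $k_1\circ\Psi_{k_1}$ lies in $\mathcal H_1$ and equals $\bar k$ on $C$. ∎

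**Proof of Theorem 1.** Let $(U,\nu)$ be a $C^r$-AbC scheme realizing the property, and fix any $R>1$. Choose $0<\delta\le\delta(R,R+1)$ so small that $\Phi_c|_{\mathbb A}$ is a diffeomorphism of $\mathbb A$ whenever $c\in\mathcal O_2(W_R)^2$ and $\|c\|\le\delta$. By Lemma 3(3), we regard elements of $\mathcal S_2(\cdot)$ as analytic symplectomorphisms of $\mathbb M$.

By (a), there is $h_1\in\mathrm{Symp}^r(\mathbb M)$ with $h_1|_{\check{\mathbb M}}\in U(\mathrm{id},0)$. For $n\ge1$ we construct

- maps $g_n\in\mathcal S_2(R+3)$,
- rationals $\alpha_n$ whose reduced denominators are even and at least 4, and
- pairs $c_n\in\mathcal O_2(W_R)^2$.

We require that $h_n=g_n\circ h_1$ and $\alpha_n$ satisfy (1) and that, with $c_0=0$,
$$g_n^{-1}\,\mathrm{Rot}_{\alpha_n}\,g_n=\Phi_{c_n}\ \text{ on }\mathbb A,\qquad\|c_n-c_{n-1}\|\le2^{-n}\delta.\tag{10}$$
Rationals of the required kind are dense. To start, take $g_1=\mathrm{id}$, a small enough such $\alpha_1>0$, and $c_1=(\alpha_1,0)$. Now suppose that step $n$ is done, and let $q$ be the denominator of $\alpha_n$.

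*Choice of $g_{n+1}$.* Let $\hat h$ be given by (a) for $(h_n,\alpha_n)$. The map $\hat h\circ h_n^{-1}$ preserves $\check{\mathbb M}$. It commutes with $\mathrm{Rot}_{\alpha_n}$, hence with $\mathrm{Rot}_{1/q}$. Its restriction lies in the open set
$$\{g\in\mathrm{Symp}^r(\check{\mathbb M}):\ g\circ h_n\in U(h_n,\alpha_n)\}.$$
Choose $R''$ with $g_n(W_{R+3})\subset W_{R''}$. By Lemma 6 and Theorem 2, this open set contains some $g\in\mathcal S_q(R'')$. Put $g_{n+1}=g\circ g_n$. By (3), $g_{n+1}\in\mathcal S_2(R+3)$. Since $g$ commutes with $\mathrm{Rot}_{\alpha_n}$, the first two conditions in (1) hold.

*Choice of $\alpha_{n+1}$.* Write $g_{n+1}=\Phi_{(a,b)}$. As $g_{n+1}$ is symplectic, $\phi^t=g_{n+1}^{-1}\mathrm{Rot}_t\,g_{n+1}$ is the Hamiltonian flow of $y\circ g_{n+1}=y+sb$. Its vector field is
$$(1-2yb+sb_y)\,\partial_\theta-s\,b_\theta\,\partial_y .$$
By Lemma 3(1), the functions $1-2yb+sb_y$ and $b_\theta$ lie in $\mathcal O_2(W_{R+2})$. By Lemma 3(2), for small $t$ we have $\phi^t=\Phi_{e_t}$ with $e_t=O(t)$ in $\mathcal O_2(W_{R+1})^2$. On $\mathbb A$,
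$$g_{n+1}^{-1}\,\mathrm{Rot}_{\alpha_n+t}\,g_{n+1}=\phi^t\circ\Phi_{c_n}.$$
Since $\|c_n\|\le\delta$, (5) gives $\Phi_{c_n}(W_R)\subset W_{R+1}$. So by (3), the right side equals $\Phi_{c}$ with $c=c_n+O(t)$ in $\mathcal O_2(W_R)^2$. Choose $t\ne0$ so that $\alpha_{n+1}=\alpha_n+t$ is a rational of the required kind, and so small that $|t|<\nu(h_{n+1},\alpha_n)$ and (10) holds at step $n+1$.

*The limit.* By (10), $c_n$ converges to some $c\in\mathcal O_2(W_R)^2$ with $\|c\|\le\delta$. The map $F=\Phi_c$ is a diffeomorphism of $\mathbb A$. It has Jacobian 1, because each $\Phi_{c_n}$ does. So $F\in\mathcal S_2(R)$, and $F$ induces an analytic symplectomorphism of $\mathbb M$.

By (b), the maps $h_n^{-1}\mathrm{Rot}_{\alpha_n}h_n=h_1^{-1}\Phi_{c_n}h_1$ converge to a map constructed from the scheme. This limit is $h_1^{-1}Fh_1$, which therefore has the property. By invariance under conjugacy, so does $F$. ∎

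**Remark.** In [D2], the conjugacies of a scheme are required to be the identity on $\mathbb M\setminus\check{\mathbb M}$. The proof covers this variant too. Since $W_R$ contains $\mathbb C/\mathbb Z\times\{\pm1\}$, Liouville's theorem shows that each element of $\mathcal S_q(R)$ rotates each boundary circle rigidly. For the approximants in Theorem 2, the two angles tend to 0. A small twist $(\theta-\ell(y),y)$, with $\ell$ affine, removes them.

## 6. Transitive pseudo-rotations

Berger's Theorems A, B and C follow from the same induction, without Lemma 6.

**Corollary 7 ([B2]).** *Each $\mathbb M$ has a transitive analytic symplectomorphism whose only periodic points are the poles. The poles are unstable elliptic fixed points.*

*Proof.* Let $B_1,B_2,\dots$ be a basis of nonempty open sets of $\mathbb A$. Say that a homeomorphism $F$ of $\mathbb A$ satisfies $(T_n)$ if it has no periodic point of period at most $n$, and for all $i,j\le n$ some forward iterate of $B_i$ meets $B_j$. This condition is $C^0$-open.

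Run the induction of §5 with the following choice of $g$. For large $N$, the graph of $y=(1-1/N)\cos(2\pi Nq\theta)$ meets $g_n(B_1),\dots,g_n(B_n)$. Cutting off the Hamiltonian of a vertical shear near $y=\pm1$ gives an element of $\mathcal H_q$ that maps this graph onto $\mathbb T\times\{0\}$. Approximate it by $g\in\mathcal S_q(R'')$, so closely that the circle $g_{n+1}^{-1}(\mathbb T\times\{0\})$ meets $B_1,\dots,B_n$.

If $\alpha_{n+1}\neq\alpha_n$ is close enough to $\alpha_n$, its denominator is large, and $\Phi_{c_{n+1}}$ satisfies $(T_n)$. Take all later steps so small that the limit $F$ still satisfies $(T_n)$.

Then $F$ has no periodic point in $\mathbb A$, and by Baire's theorem it has a dense set of points with dense forward orbit. In particular, the poles are unstable. By the remark above, $F$ rotates each boundary circle of $\mathbb A$ rigidly, and the angle must be irrational. By (6) and area preservation, the differential at a pole is the rotation by that angle. So the poles are elliptic. ∎

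## References

[AL] E. Andersén, L. Lempert, *On the group of holomorphic automorphisms of $\mathbb C^n$*, Invent. Math. 110 (1992).

[AK] D. V. Anosov, A. B. Katok, *New examples in smooth ergodic theory. Ergodic diffeomorphisms*, Trans. Moscow Math. Soc. 23 (1970), 1–35.

[B1] P. Berger, *Analytic pseudo-rotations*, arXiv:2210.03438.

[B2] P. Berger, *Analytic pseudo-rotations II: a principle for spheres, disks and annuli*, arXiv:2402.15303.

[BT] P. Berger, D. Turaev, *Generators of groups of Hamiltonian maps*, arXiv preprint (2022).

[D1] Y. Delaporte, *Analytic pseudo-rotations displaying ergodicity or emergence on the sphere and disk*, arXiv:2507.13029.

[D2] Y. Delaporte, *Analytic symplectomorphisms displaying minimal ergodicity on the sphere, cylinder and disk*, arXiv:2603.06053.

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[Fl] A. Florio, *Sur les pseudo-rotations analytiques de surfaces [d'après Berger]*, Séminaire Bourbaki, exposé 1254, June 2026.

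[Fo] F. Forstnerič, *Noncritical holomorphic functions on Stein manifolds*, Acta Math. 191 (2003).

[KL] F. Kutzschebauch, F. Loose, *Real analytic structures on a symplectic manifold*, Proc. Amer. Math. Soc. 128 (2000).

[Mo] J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965).

[Mü] S. Müller, *Uniform approximation of homeomorphisms by diffeomorphisms*, Topology Appl. 178 (2014); arXiv:0901.1002.

[O] Y.-G. Oh, *$C^0$-coerciveness of Moser's problem and smoothing area preserving homeomorphisms*, arXiv:math/0601183.

[S] J.-C. Sikorav, *Approximation of a volume-preserving homeomorphism by a volume-preserving diffeomorphism*, preprint (2007).

[Z] E. Zehnder, *Note on smoothing symplectic and volume preserving diffeomorphisms*, in Geometry and Topology, Lecture Notes in Math. 597, Springer, 1977.
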